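# A short proof of the moment criterion for Lévy-type perpetuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Mallein gave a criterion for the finiteness of the $p$th moment of $S=\int_0^\infty e^{-X_{t-}}\,dZ_t$, where $(X,Z)$ is a Lévy process and $Z$ is drift-free and of bounded variation. We give a short proof from first principles. It uses neither the theory of discrete perpetuities nor moment inequalities for stochastic integrals, and it works for every bivariate Lévy process and every $p>0$. The original statement overlooks a family of processes for which $S$ is a nonzero constant and the criterion can fail. We settle this case too.

## 1. Introduction

Let $(X,Z)$ be a càdlàg Lévy process in $\mathbb R^2$ started at $0$, with arbitrary dependence between its components. Let $\nu$ be the Lévy measure of $Z$. Fix $p>0$ and put

$$
S_t=\int_{(0,t]}e^{-X_{s-}}\,dZ_s,\qquad m=\mathbb E e^{-pX_1}\in(0,\infty],\qquad J=\int_{|y|>1}|y|^p\,\nu(dy).
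$$

We write $S\in L^p$ to mean that $S=\lim_{t\to\infty}S_t$ exists a.s. and $\mathbb E|S|^p<\infty$. The condition of interest is

$$
m<1\quad\text{and}\quad J<\infty. \tag{C}
$$

Call a càdlàg path $a$ *pure-jump* if $a_t-a_0=\sum_{0<s\le t}\Delta a_s$ for all $t$, with the sum absolutely convergent. The main theorem of Iksanov and Mallein [5, Theorem 3.1] states that $S\in L^p$ is equivalent to (C) under the hypothesis

$$
Z\text{ is pure-jump and }\nu\neq0. \tag{H}
$$

### The known proof

The proof in [5] is the only one I know of. It samples the process at integer times and applies the moment criterion for discrete perpetuities of Alsmeyer, Iksanov and Rösler [1, Theorem 1.4].

The necessity half of that criterion is substantial. Its proof uses the Goldie–Maller convergence theorem, a nondegeneracy result of Grincevičius, conditional symmetrization with Lévy's inequality, a tail inequality of Goldie, and duality for ladder epochs.

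To pass to continuous time, [5] also uses:

- the convergence criterion of Erickson and Maller [4];
- for $p\ge1$, Behme's moment estimate for stochastic integrals [2, Lemma 6.1];
- for $p<1$, a separate discretization argument based on an inequality for sums of conditional expectations;
- the theorems on moments of a Lévy process and of its supremum [8, Theorems 25.3 and 25.18];
- the description of the case of constant $S$ by Bertoin, Lindner and Maller [3, Theorem 2.2].

For general $Z$, sufficient conditions for $S\in L^p$ were given by Lindner and Maller [6] and by Behme [2]. When $p\ge1$, the sufficiency of (C) already follows from Behme's estimate.

### A necessary correction

It is asserted in [5, Section 3.1] that (H) prevents $S$ from being constant. This is not so, and the theorem needs an exception.

**Example.** Let $N$ and $N'$ be independent Poisson processes of rates $2^p$ and $1$. Set

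$$
X=(N-N')\log2,\qquad Z=\tfrac12N-N'.
$$

Then (H) holds and $\Delta Z=1-e^{-\Delta X}$. Since $X_t\to\infty$,

$$
S_t=\sum_{0<s\le t}\big(e^{-X_{s-}}-e^{-X_s}\big)=1-e^{-X_t}\longrightarrow1 .
$$

So $S\in L^p$. However, $\log m=2^p(2^{-p}-1)+(2^p-1)=0$, so (C) fails.

Under (H), call $(X,Z)$ *telescoping* if there is a constant $c\ne0$ such that, almost surely, $X$ is pure-jump and $\Delta Z_t=c(1-e^{-\Delta X_t})$ for all $t$. Equivalently, $X$ is drift-free and of bounded variation, and the joint Lévy measure is carried by the curve $y=c(1-e^{-x})$. There are no exceptions outside this family.

### Results

**Theorem 1.** *Let $(X,Z)$ be any bivariate Lévy process and let $p>0$.*

*(a) If (C) holds, then $S\in L^p$, and moreover $\mathbb E\sup_{t\ge0}|S_t|^p<\infty$.*

*(b) If $S\in L^p$ and $S$ is not a.s. constant, then (C) holds.*

**Theorem 2** (the Iksanov–Mallein criterion, corrected). *Assume (H) and let $p>0$. Then $S\in L^p$ if and only if either (C) holds, or $(X,Z)$ is telescoping and $X_t\to\infty$ a.s.*

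*In particular, $S\in L^p$ is equivalent to (C) for every non-telescoping pair. This equivalence also holds, without exception, when all jumps of $Z$ have the same sign.*

Theorem 2 decides whether $S\in L^p$ for every pair satisfying (H). It therefore proves [5, Theorem 3.1] in every case where that statement is true. The application to Biggins' martingales in [5, Section 4] uses the criterion only when $Z$ has positive jumps. The last sentence of Theorem 2 supplies what is needed there, and we do not repeat that application.

**What is new.** The main contribution is the proof, which uses none of the results listed under "The known proof". For sufficiency, we cut the path at exit times instead of integer times, so each piece of the integral is bounded apart from its last jump. For necessity, we resample the future after time $n$, which gives an exact formula for $m^n$. As far as I know, the correction above and the equivalence for arbitrary $Z$ and all $p>0$ are also new.

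## 2. Two standard facts

We use the completed natural filtration $(\mathcal F_t)$, which is right-continuous. The process $(S_t)$ is adapted and càdlàg, with $\Delta S_t=e^{-X_{t-}}\Delta Z_t$. Under (H) it is simply the sum of these jumps.

**(F1) Restarting.** For an a.s. finite stopping time $T$, the process

$$
\big(X_{T+t}-X_T,\ Z_{T+t}-Z_T,\ e^{X_T}(S_{T+t}-S_T)\big)_{t\ge0}
$$

is independent of $\mathcal F_T$ and has the law of $(X_t,Z_t,S_t)_{t\geq 0}$.

This is the strong Markov property [7, Theorem I.32], because the third coordinate is the integral built from the first two. That identity is evident under (H). In general it follows from approximation by left-endpoint Riemann sums [7, Theorem II.21].

If $S$ exists and is finite, letting $t\to\infty$ gives

$$
S=S_T+e^{-X_T}S^{(T)},\qquad S^{(T)}\overset{d}{=}S,\quad S^{(T)}\text{ independent of }\mathcal F_T. \tag{1}
$$

**(F2) Large jumps.** Let $\lambda=\nu(\{|y|>1\})<\infty$. The jumps of $(X,Z)$ with $|\Delta Z|>1$ form a compound Poisson process of rate $\lambda$. It is independent of the process obtained by removing these jumps from $(X,Z)$. If $\lambda>0$, the second coordinate of such a jump has law $\lambda^{-1}\nu|_{\{|y|>1\}}$.

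This is part of the Lévy–Itô decomposition [8, Theorem 19.2].

## 3. Sufficiency: proof of Theorem 1(a)

Define

$$
T=1\wedge\inf\{t\ge0:\ |X_t|+|S_t|>1\},\qquad M=e^{-X_T},\qquad Q=\sup_{t\le T}|S_t|.
$$

Then $T$ is a stopping time, and $T>0$ by right-continuity.

Before time $T$, both $|X_t|$ and $|S_t|$ are at most $1$. Hence $Q\le1+e|\Delta Z_T|$. By (F2),

$$
\mathbb E|\Delta Z_T|^p\le1+\mathbb E\sum_{t\le1}|\Delta Z_t|^p\,\mathbf 1_{\{|\Delta Z_t|>1\}}=1+J,
$$

so $\mathbb EQ^p<\infty$.

The function $t\mapsto\mathbb Ee^{-pX_t}$ is positive, measurable and multiplicative, with value $m<1$ at $t=1$. It therefore equals $m^t$, and $m^{-t}e^{-pX_t}$ is a martingale. Since $m^{-T}>1$, optional stopping at the bounded time $T$ gives

$$
\rho:=\mathbb EM^p<\mathbb E\big[m^{-T}e^{-pX_T}\big]=1 .
$$

Now iterate. Put $T_0=0$, and let $(T_{n+1}-T_n,M_n,Q_n)$ be the triple $(T,M,Q)$ computed from the process restarted at $T_n$. By (F1) these triples are i.i.d., so $T_n\to\infty$ a.s. Moreover,

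$$
D_n:=\sup_{T_n\le t\le T_{n+1}}|S_t-S_{T_n}|=M_0\cdots M_{n-1}Q_n,
\qquad \mathbb ED_n^p=\rho^n\,\mathbb EQ^p .
$$

Thus $\sum_nD_n\in L^p$, by Minkowski's inequality if $p\ge1$ and by subadditivity of $x\mapsto x^p$ if $p<1$. Finally,

$$
\sup_{t\ge T_n}|S_t-S_{T_n}|\le\sum_{k\ge n}D_k .
$$

Letting $n\to\infty$ shows that $S_t$ converges a.s. Taking $n=0$ shows that $\sup_t|S_t|\in L^p$. ∎

## 4. Necessity: proof of Theorem 1(b)

**Step 1: $m<1$.** Let $S^*$ be a copy of $S$ independent of $(X,Z)$. For integers $n\ge1$ put

$$
R_n=S_n+e^{-X_n}S^* .
$$

By (1), $(S_n,R_n)$ has the same law as $(S_n,S)$. So for every $\varepsilon>0$,

$$
\mathbb P(|S-R_n|>2\varepsilon)\le2\,\mathbb P(|S-S_n|>\varepsilon)\longrightarrow0 .
$$

The variables $|S-R_n|^p\le2^p(|S|^p+|R_n|^p)$ are uniformly integrable, because each $R_n$ has the law of $S$. Hence $\mathbb E|S-R_n|^p\to0$.

On the other hand, $S-R_n=e^{-X_n}(S^{(n)}-S^*)$. By independence and Tonelli's theorem,

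$$
m^n\,\mathbb E|S-S^*|^p=\mathbb E|S-R_n|^p\longrightarrow0 . \tag{2}
$$

Since $S$ is not constant, $\mathbb E|S-S^*|^p>0$. Therefore $m<1$.

**Step 2: $J<\infty$.** We may assume $\lambda>0$. Let $\tau$ be the first time at which $|\Delta Z|>1$, and put $(\xi,\eta)=(\Delta X_\tau,\Delta Z_\tau)$. By (F2), $J=\lambda\,\mathbb E|\eta|^p$. By (1),

$$
S=S_{\tau-}+e^{-X_{\tau-}}\big(\eta+e^{-\xi}S^{(\tau)}\big).
$$

The pair $(S_{\tau-},X_{\tau-})$ is determined by $\tau$ and the process with the large jumps removed. By (F2) it is independent of $(\xi,\eta)$. Both pairs are $\mathcal F_\tau$-measurable, so $(S_{\tau-},X_{\tau-})$, $(\xi,\eta)$ and $S^{(\tau)}$ are independent.

By Fubini's theorem, there are real numbers $a,b$ such that

$$
\mathbb E\big|a+e^{-b}(\eta+se^{-\xi})\big|^p<\infty
$$

for almost every $s$ with respect to the law of $S$. This law is not a point mass, so the bound holds for two distinct values $s$ and $s'$.

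Since $L^p$ is a vector space containing the constants, it contains $\eta+se^{-\xi}$ and $\eta+s'e^{-\xi}$. It therefore contains $\eta$, which is a linear combination of these two. Hence $J<\infty$. ∎

## 5. The constant case: proof of Theorem 2

We use one consequence of the chain rule for paths of bounded variation [7, Theorem II.31]. If $a$ is pure-jump and $f$ is $C^1$ on an open interval containing all values and left limits of $a$, then $f(a)$ is pure-jump. In particular, $X$ is pure-jump if and only if $e^{-X}$ is.

*If.* Under (C), apply Theorem 1(a). If the pair is telescoping, then

$$
S_t=c\sum_{0<s\le t}\big(e^{-X_{s-}}-e^{-X_s}\big)=c(1-e^{-X_t}),
$$

so $X_t\to\infty$ gives $S=c\in L^p$.

*Only if.* Let $S\in L^p$. If $S$ is not constant, Theorem 1(b) gives (C). Suppose that $S=c$ a.s. By (1) at rational times and right-continuity, almost surely

$$
S_t=c(1-e^{-X_t})\qquad\text{for all }t\ge0. \tag{3}
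$$

Comparing jumps gives $\Delta Z_t=c(1-e^{-\Delta X_t})$, and $c\ne0$ because $\nu\ne0$. By (H), the path $(S_t)$ is pure-jump. By (3) so is $e^{-X}$, and hence so is $X$. Thus the pair is telescoping. Also, $S_t\to c$ and (3) force $X_t\to\infty$.

*Jumps of one sign.* It remains to check that (C) holds when $S=c$ and all jumps of $Z$ have the same sign. In this case $(S_t)$ is monotone, so by (3) $X$ is monotone. Since $X_t\to\infty$, it is a nonzero subordinator, and so $m<1$. Moreover $|\Delta Z|=|c|(1-e^{-\Delta X})\le|c|$, so $J\le|c|^p\lambda<\infty$. ∎

## 6. Remarks and credits

**The discrete criterion.** Step 1 of Section 4 also reproves the difficult half of [1, Theorem 1.4]. Let $(A_k,B_k)$ be i.i.d. in $\mathbb R^2$. Suppose that $Y=\sum_{k\ge1}A_1\cdots A_{k-1}B_k$ converges a.s., lies in $L^p$ and is not constant. With $Y^*$ an independent copy of $Y$, the proof of (2) gives

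$$
(\mathbb E|A_1|^p)^n\,\mathbb E|Y-Y^*|^p\to0,
$$

so $\mathbb E|A_1|^p<1$. Then $B_1=Y-A_1Y'\in L^p$, where the shifted series $Y'$ is a copy of $Y$ independent of $A_1$.

**Sources of the ideas.** The exit times in Section 3 are modelled on the classical proof that a Lévy process with bounded jumps has all moments [7, Theorem I.34]. The geometric summation that follows is the usual argument for discrete perpetuities, credited in [1] to Vervaat and Kellerer. Attaching two independent futures to a common past is a familiar symmetrization device, used in [1] to study atoms. Here we combine it with uniform integrability to obtain (2). Identity (3) and the description of the constant case are due to Bertoin, Lindner and Maller [3, Theorem 2.2]. The short argument under (H) is included to keep the proof self-contained.
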